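# A short proof of the Fitting Lemma for $\mathbb Z/2$-graded modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisenbud and Weyman extended Fitting's Lemma to modules over a $\mathbb Z/2$-graded skew-commutative algebra in characteristic 0. We give a short proof of their theorem, quoting only classical facts about symmetric groups. The Fitting ideal annihilates the module because a rectangular Young diagram has just one removable box. Equality in the generic case follows by setting one row of the matrix equal to zero. The inclusions for products of annihilating elements are obtained in a stronger form, valid for one element at a time.

## Introduction

Let $M$ be the cokernel of a matrix $\phi:R^m\to R^d$ over a commutative ring, and write $I_t(\phi)$ for the ideal of its $t\times t$ minors. Fitting's Lemma (Fitting [1936]) compares these ideals with the annihilator of $M$:
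$$
I_d(\phi)\subset \operatorname{ann}M,\qquad (\operatorname{ann}M)\,I_t(\phi)\subset I_{t+1}(\phi)\quad(0\le t<d).
$$
For a matrix of indeterminates the first inclusion is an equality. Eisenbud and Weyman [2002] found the $\mathbb Z/2$-graded form of all three statements. The purpose of this paper is to prove their theorem more simply.

Throughout, $K$ is a field of characteristic 0 and $R$ is a $\mathbb Z/2$-graded $K$-algebra that is skew-commutative, meaning that $rs=(-1)^{\deg r\deg s}sr$ for homogeneous $r,s$. Fix $\mathbb Z/2$-graded vector spaces $U$ of dimension $(d,e)$ and $V$ of dimension $(m,n)$. We consider $R$-linear maps of degree 0
$$
\phi:R\otimes V\to R\otimes U^*.
$$

Let $\mathcal S=\mathcal S(V\otimes U)$ be the free skew-commutative algebra on $V\otimes U$. It is a polynomial ring on the even part tensored with an exterior algebra on the odd part. If $\{u_i\}$ is a homogeneous basis of $U$, the *generic map* is
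$$
\Phi:\mathcal S\otimes V\to\mathcal S\otimes U^*,\qquad \Phi(v)=\sum_i (v\otimes u_i)\otimes u_i^*.
$$
Each $\phi$ is obtained from $\Phi$ by a unique homomorphism $\alpha:\mathcal S\to R$.

Under the $\mathbb Z/2$-graded Lie algebra $\mathfrak g=\mathfrak{gl}(V)\times\mathfrak{gl}(U)$, the ring $\mathcal S$ splits into summands $\bigwedge^\lambda V\otimes\bigwedge^\lambda U$ indexed by partitions, as we recall in Section 1. Let $I_\lambda(\phi)\subset R$ be the ideal generated by the image of the $\lambda$-summand under $\alpha$. We index partitions as Eisenbud and Weyman do, so that $I_{(t)}(\phi)=I_t(\phi)$ when $e=n=0$. Finally, let
$$
\Lambda(d,e)=((d+1)^e,d)
$$
be the rectangle with $e+1$ rows of length $d+1$, with its corner box removed.

**Theorem 1** (Eisenbud–Weyman). *Let $J=\operatorname{ann}\operatorname{coker}\phi$.*

**a)** *We have $I_{\Lambda(d,e)}(\phi)\subset J$, with equality when $R=\mathcal S$ and $\phi=\Phi$.*

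**b)** *We have $J^e\subset I_{\Lambda(0,e)}(\phi)$, and*
$$
J^{e+1}I_{\Lambda(s,e)}(\phi)\subset I_{\Lambda(s+1,e)}(\phi)\qquad\text{for }0\le s\le d-1.
$$

Part a) is proved in Section 2 and part b) in Section 3. In fact Theorem 3.2 gives more than b): it shows that $J\,I_\lambda(\phi)\subset I_\mu(\phi)$ whenever $\mu$ is obtained by adding one box to $\lambda$ and $\mu_{e+1}\le d$.

We work with $I_\lambda(\phi)$ as the ideal of entries of the matrix $\epsilon_\lambda\phi^{\otimes t}$, where $t=|\lambda|$ and $\epsilon_\lambda$ is a central idempotent of the symmetric group $\Sigma_t$. Two examples illustrate this description.

**Example 1.** If $e=n=0$, then $\Lambda(d,e)=(d)$ and $\epsilon_{(d)}$ is antisymmetrization, so we get the $d\times d$ minors. Our proof that they annihilate the cokernel is then the derivation of Cramer's rule from $\bigwedge^{d+1}R^d=0$.

**Example 2.** Let $d=e=m=n=1$. Write the columns of $\Phi$ as $f=xw+bw'$ and $g=aw+yw'$, where $w,w'$ is a basis of $U^*$, the elements $w,x,y$ are even, and $w',a,b$ are odd. Here $\Lambda(1,1)=(2,1)$, and $3\epsilon_{(2,1)}=2-c-c^2$ for a 3-cycle $c$. Omitting tensor signs,
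$$
\begin{aligned}
3\epsilon_{(2,1)}(ffg)&=2ffg-fgf-gff=2x(xy-ab)\,www'+3bxy\,ww'w'+\cdots,\\
3\epsilon_{(2,1)}(fgg)&=2fgg+gfg-ggf=3axy\,www'+2y(xy+ab)\,ww'w'+\cdots.
\end{aligned}
$$
Up to scalars, the displayed coefficients are the four generators of the annihilator listed in Example 3 of Eisenbud and Weyman [2002].

Theorem 1 grew out of Green [1999], who showed that the exterior minors annihilate the cokernel when $d=n=0$. The only earlier proof of the general theorem that we know is that of Eisenbud and Weyman. For part a) they vary $V$, construct an explicit annihilating element, and locate it using highest weight vectors and the straightening filtration. They then exclude the other summands by localization and induction on $d$. For part b) they compute with double tableaux in several cases. None of these steps is needed here. We do keep three of their ideas:

- the generic annihilator can be examined one irreducible summand at a time;
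- it lies in the ideal generated by any row of $\Phi$, which they use in the base case $d=0$ of their induction;
- an annihilating element supplies extra relations, as in the classical proof of b).

The material of Section 1 is known, and we include proofs so that the whole argument can be checked here. Extracting identities from an idempotent that vanishes on a tensor power is the method of Razmyslov [1974] and Procesi [1976] for trace identities; Del Padrone and Mazza [2005] use it in tensor categories. Where those authors take traces, we project one tensor factor onto the cokernel. The entries of $\epsilon_\lambda\phi^{\otimes t}$ are graded versions of immanants, for which see Jing, Liu and Zhang [2026].

## 1. Berele–Regev Theory

All vector spaces and modules are $\mathbb Z/2$-graded, and interchanging two odd elements introduces a minus sign. With this rule $\Sigma_t$ acts on the $t$-th tensor power of a vector space or an $R$-module, and tensor powers of maps of degree 0 commute with the action. We identify the $t$-th tensor power of $R\otimes W$ over $R$ with $R\otimes W^{\otimes t}$. The *coordinates* of an element of this module are its coefficients, written on the left, in a homogeneous basis of $W^{\otimes t}$. The Lie algebra $\mathfrak{gl}(W)=\operatorname{End}_K(W)$ acts on $W^{\otimes t}$ by the signed Leibniz rule, and this action commutes with $\Sigma_t$. We embed $\Sigma_t$ in $\Sigma_{t+k}$ using the first $t$ letters.

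Write $[\lambda]$ for the irreducible representation of $\Sigma_t$ attached to a partition $\lambda$ of $t$, and $\chi_\lambda$ for its character. Our labelling is conjugate to the usual one: *$[(t)]$ is the sign representation.* We quote two classical facts (Fulton and Harris [1991], Lecture 4; Macdonald [1995], I.5 and I.7). They hold over $\mathbb Q$ and hence over $K$.

**(S1)** The $[\lambda]$ are self-dual, and $K\Sigma_t=\prod_{|\lambda|=t}\operatorname{End}_K[\lambda]$. The identity element $\epsilon_\lambda$ of the $\lambda$-factor is a nonzero multiple of $\sum_\sigma\chi_\lambda(\sigma)\sigma$.

**(S2)** (Pieri's rule.) Inducing $[\lambda]\otimes\mathrm{sign}$ from $\Sigma_t\times\Sigma_k$ to $\Sigma_{t+k}$ gives the sum of the $[\mu]$, each once, for which $\mu$ arises from $\lambda$ by adding $k$ boxes in distinct columns. For the trivial representation in place of the sign, the boxes are added in distinct rows.

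The case $k=1$ and Frobenius reciprocity give the *branching rule*: the restriction of $[\mu]$ to $\Sigma_{|\mu|-1}$ is the sum of the $[\lambda]$ obtained by removing one box from $\mu$. Iterating it, we get
$$
\epsilon_\lambda[\mu]\ne0\qquad\text{whenever }\lambda\subset\mu. \tag{1}
$$

For $|\lambda|=t$ put $\bigwedge^\lambda W=\operatorname{Hom}_{\Sigma_t}([\lambda],W^{\otimes t})$. This is the graded Schur functor of the conjugate partition, and
$$
\epsilon_\lambda W^{\otimes t}\cong[\lambda]\otimes\textstyle\bigwedge^\lambda W.
$$
The next result is due to Berele and Regev [1987] and Sergeev [1984].

**Proposition 1.1.** *Let $W$ have dimension $(d,e)$, and let $\lambda$ range over the partitions of $t$.*

**a)** *$\bigwedge^\lambda W\neq0$ if and only if $\lambda_{e+1}\le d$.*

**b)** *The action of $\mathfrak{gl}(W)$ generates the algebra $\operatorname{End}_{\Sigma_t}(W^{\otimes t})=\prod_\lambda\operatorname{End}_K(\bigwedge^\lambda W)$. Hence the nonzero $\bigwedge^\lambda W$ are absolutely irreducible and pairwise nonisomorphic, and each nonzero $\epsilon_\lambda W^{\otimes t}$ is irreducible under the joint action of $\Sigma_t$ and $\mathfrak{gl}(W)$.*

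*Proof.* a) Group the basis tensors of $W^{\otimes t}$ according to how often each basis vector of $W$ occurs. This writes $W^{\otimes t}$ as the sum of the representations induced from a product of $e$ sign representations and $d$ trivial ones, of all sizes $\geq 0$ adding up to $t$. By (S2), the $e$ sign factors produce diagrams with at most $e$ rows, and each trivial factor then adds at most one box to row $e+1$. Conversely, a diagram with $\lambda_{e+1}\le d$ can be built by adding its first $e$ rows one at a time, and then the at most $d$ columns of the remaining part one at a time.

b) Identify $\operatorname{End}(W^{\otimes t})$ with $\operatorname{End}(W)^{\otimes t}$ by the sign rule. Let $A_k$ be the span of the $\Sigma_t$-averages of the tensors $\xi_1\otimes\dots\otimes\xi_k\otimes1\otimes\dots\otimes1$. Thus $A_0=K$ and $A_t=\operatorname{End}_{\Sigma_t}(W^{\otimes t})$. Expand the product of the operators by which homogeneous $\xi_1,\dots,\xi_k\in\mathfrak{gl}(W)$ act. The terms in which they act on $k$ different factors add up to $t!/(t-k)!$ times the average just described. The other terms add up to an element of $A_{k-1}$. By induction, every $A_k$ lies in the algebra generated by $\mathfrak{gl}(W)$. ∎

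The Cauchy decomposition follows, as in Sergeev [1998], Theorem 2.1. Let $\mathcal S_t$ be the space of forms of degree $t$. Let
$$
p:V^{\otimes t}\otimes U^{\otimes t}\cong(V\otimes U)^{\otimes t}\to\mathcal S_t
$$
be multiplication, and set $C_\lambda=p(\epsilon_\lambda V^{\otimes t}\otimes U^{\otimes t})$.

**Corollary 1.2.** *We have $\mathcal S_t=\bigoplus_{|\lambda|=t}C_\lambda$ and $C_\lambda\cong\bigwedge^\lambda V\otimes\bigwedge^\lambda U$. Every $\mathfrak g$-submodule of $\mathcal S_t$ is a sum of some of the $C_\lambda$.*

*Proof.* The map $p$ identifies $\mathcal S_t$ with the coinvariants for the diagonal action of $\Sigma_t$. By (S1), the coinvariants of $[\lambda]\otimes[\mu]$ are $K$ if $\lambda=\mu$ and $0$ otherwise. This proves the first sentence. The second holds because, by Proposition 1.1b, the nonzero $C_\lambda$ are irreducible and pairwise nonisomorphic. ∎

Thus $I_\lambda(\phi)=\alpha(C_\lambda)R$. For the rest of the paper we write
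$$
G=R\otimes U^*,\qquad M=\operatorname{coker}\phi,\qquad N_t=\operatorname{im}(\phi^{\otimes t})\subset G^{\otimes t}.
$$
The submodule $N_t$ is spanned by the tensors all of whose factors lie in $\operatorname{im}\phi$, and it is stable under $\Sigma_t$.

**Proposition 1.3.** *Let $|\lambda|=t$.*

**a)** *The ideal $I_\lambda(\phi)$ is generated by the entries of $\epsilon_\lambda\phi^{\otimes t}$, or equivalently by the coordinates of the elements of $\epsilon_\lambda N_t$.*

**b)** *If $\lambda\subset\mu$, then $I_\mu(\phi)\subset I_\lambda(\phi)$.*

In the even case b) is due to De Concini, Eisenbud and Procesi [1980]. The argument below is the usual one for propagating the vanishing of a Schur functor; compare Deligne [2002], §1.

*Proof.* a) For $v\in V^{\otimes t}$ we have $\Phi^{\otimes t}(v)=\sum_u\pm\, p(v\otimes u)\otimes u^*$. Here $u$ runs over the tensors $u_{i_1}\otimes\dots\otimes u_{i_t}$, we put $u^*=u_{i_1}^*\otimes\dots\otimes u_{i_t}^*$, and the sign depends only on $u$. So the entries of $\epsilon_\lambda\Phi^{\otimes t}=\Phi^{\otimes t}\epsilon_\lambda$ span $C_\lambda$. Now apply $\alpha$.

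b) Let $|\mu|=t+k$. By (1), $\epsilon_\lambda$ has a nonzero component in the simple factor $\operatorname{End}_K[\mu]$ of $K\Sigma_{t+k}$. Hence $\epsilon_\mu=\sum_j a_j\epsilon_\lambda b_j$ for some $a_j,b_j\in K\Sigma_{t+k}$, and
$$
\epsilon_\mu\phi^{\otimes(t+k)}=\sum_j a_j\bigl((\epsilon_\lambda\phi^{\otimes t})\otimes\phi^{\otimes k}\bigr)b_j
$$
has all its entries in $I_\lambda(\phi)$. ∎

## 2. Proof of Theorem 1a

Write $\Lambda=\Lambda(d,e)$ and $t=|\Lambda|$.

*The inclusion $I_\Lambda(\phi)\subset J$.* Let $\rho=((d+1)^{e+1})$ be the full rectangle, which has $t+1$ boxes. By Proposition 1.1a, $\epsilon_\rho$ acts as zero on $G^{\otimes(t+1)}$. So for homogeneous $z\in N_t$ and $g\in G$,
$$
\sum_{\sigma\in\Sigma_{t+1}}\chi_\rho(\sigma)\,\sigma(z\otimes g)=0.
$$
Apply the projection $G\to M$, $g\mapsto\bar g$, to the last tensor factor. If $\sigma\notin\Sigma_t$, then $\sigma$ moves a factor from $\operatorname{im}\phi$ into the last place, so its term disappears. The only box that can be removed from $\rho$ is its corner, so the branching rule gives $\chi_\rho=\chi_\Lambda$ on $\Sigma_t$. Up to a nonzero scalar, what remains is
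$$
(\epsilon_\Lambda z)\otimes\bar g=0\qquad\text{in }G^{\otimes t}\otimes_RM.
$$
Since $G^{\otimes t}$ is free, this says that every coordinate of $\epsilon_\Lambda z$ kills $\bar g$. These coordinates generate $I_\Lambda(\phi)$ by Proposition 1.3a, so $I_\Lambda(\phi)M=0$.

*Equality for $\phi=\Phi$.* The tensor $\sum u_i\otimes u_i^*$ is $\mathfrak{gl}(U)$-invariant, so $\Phi$ is $\mathfrak g$-equivariant and $\mathfrak g$ acts on $M$. For homogeneous $\xi\in\mathfrak g$, $f\in J$ and $h\in M$ we have $(\xi f)h=\xi(fh)\mp f(\xi h)=0$. Thus $J$ is $\mathfrak g$-stable. It is also spanned by forms, since the entries of $\Phi$ are linear. By Corollary 1.2, $J$ is a sum of summands $C_\mu$. By Proposition 1.3b, it suffices to show that $0\ne C_\mu\subset J$ implies $\mu\supset\Lambda$.

Suppose instead that $\mu\not\supset\Lambda$. Then either $\mu_{e+1}\le d-1$, or else $e\ge1$ and $\mu_e\le d$. Choose a basis vector $u_i$, even in the first case and odd in the second, and put $U'=U/Ku_i$. This space has dimension $(d-1,e)$ or $(d,e-1)$ respectively, so $\bigwedge^\mu U'\neq0$ by Proposition 1.1a. Let
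$$
q:\mathcal S(V\otimes U)\to\mathcal S(V\otimes U')
$$
be the induced map, which sets the $i$-th row of $\Phi$ equal to zero. By its definition, $C_\mu$ maps onto the corresponding summand of the target. Hence
$$
q(C_\mu)\cong\textstyle\bigwedge^\mu V\otimes\bigwedge^\mu U'\ne0,
$$
where $\bigwedge^\mu V\neq 0$ because $C_\mu\ne0$.

On the other hand, if $f\in J$ then $f\otimes u_i^*\in\operatorname{im}\Phi$. Comparing coefficients of $u_i^*$ shows that $f$ lies in the ideal generated by the $i$-th row. So $q(J)=0$, contradicting $C_\mu\subset J$. ∎

## 3. Proof of Theorem 1b

In the classical case, a nonzero element of $\bigwedge^tK^d$ with $t<d$ has nonzero exterior product with some vector. We need the same statement for an arbitrary shape. In this section $W=U^*$, with homogeneous basis $\{w_i\}$, and $\phi$ is again arbitrary.

**Lemma 3.1.** *Let $|\lambda|=t$, let $\mu$ be obtained by adding one box to $\lambda$, and suppose that $\mu_{e+1}\le d$. Then the $K$-linear map*
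$$
\theta:\epsilon_\lambda W^{\otimes t}\to\bigoplus_iW^{\otimes(t+1)},\qquad y\mapsto\bigl(\epsilon_\mu(y\otimes w_i)\bigr)_i
$$
*is injective.*

*Proof.* The kernel consists of the $y$ with $\epsilon_\mu(y\otimes W)=0$. It is graded, and it is $\Sigma_t$-stable because $\epsilon_\mu$ is central. It is $\mathfrak{gl}(W)$-stable because
$$
\epsilon_\mu(\xi y\otimes w)=\xi\,\epsilon_\mu(y\otimes w)\mp\epsilon_\mu(y\otimes\xi w).
$$
By Proposition 1.1b, $\theta$ is therefore injective or zero. But $[\mu]$ occurs in $W^{\otimes(t+1)}$ by Proposition 1.1a, so $\epsilon_\mu\epsilon_\lambda W^{\otimes(t+1)}\ne0$ by (1). Thus $\theta\neq0$. ∎

**Theorem 3.2.** *For $\lambda$ and $\mu$ as in Lemma 3.1,*
$$
(\operatorname{ann}M)\,I_\lambda(\phi)\subset I_\mu(\phi).
$$

*Proof.* Take homogeneous $x\in\operatorname{ann}M$ and $z\in\epsilon_\lambda N_t\subset N_t$. Since $xw_i\in\operatorname{im}\phi$, we have
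$$
xz\otimes w_i=\pm\, z\otimes xw_i\in N_{t+1}.
$$
By Proposition 1.3a, the coordinates of all the $\epsilon_\mu(xz\otimes w_i)$ lie in $I_\mu(\phi)$. These are the coordinates of $(1\otimes\theta)(xz)$, where $xz\in R\otimes\epsilon_\lambda W^{\otimes t}$. By Lemma 3.1, $\theta$ has a $K$-linear left inverse, so the coordinates of $xz$ also lie in $I_\mu(\phi)$. As $z$ varies they generate $xI_\lambda(\phi)$. Since $\operatorname{ann}M$ is spanned by homogeneous elements, the theorem follows. ∎

*Completion of the proof of Theorem 1.* The empty partition has $I_\emptyset(\phi)=R$, and we reach $\Lambda(0,e)=(1^e)$ from it by adding $e$ boxes one at a time. For $0\le s\le d-1$ we reach $\Lambda(s+1,e)$ from $\Lambda(s,e)$ by adding $e+1$ boxes, one to each row from top to bottom. Every partition $\mu$ along the way is contained in $\Lambda(d,e)$, so it satisfies $\mu_{e+1}\le d$. Applying Theorem 3.2 once for each box gives both assertions of Theorem 1b. ∎
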